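# Max-product finds the maximum weight matching: a proof without computation trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayati, Shah and Sharma proved that max-product belief propagation finds the unique maximum weight perfect matching of $K_{n,n}$ within $\lceil 2nw^*/\epsilon\rceil$ iterations. We give a short, self-contained proof. After a fixed price is subtracted at each vertex, the gap between the messages on matching edges and those on other edges grows by at least $\epsilon/n$ in every iteration. This is read off from a single application of the update rule.

## 1. The theorem

Let $n\ge2$, and give each edge $uv$ of $K_{n,n}$ a real weight $w(uv)$. Assume that the maximum weight perfect matching $M$ is unique, and let $\epsilon>0$ be its lead over the second best perfect matching. Write $u'$ for the partner of $u$ in $M$, and $N(u)$ for the side opposite to $u$. Put

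$$w^*=\max|w|,\qquad R=\max w-\min w\le 2w^*.$$

We recall the algorithm of [1], taking logarithms of all messages and beliefs; this is the version called min-sum there. The state of a vertex is the neighbour it chooses. A state $s$ of $u$ and a state $t$ of an adjacent vertex $v$ are compatible when $s=v\Leftrightarrow t=u$. The message from $v$ to $u$ is a vector indexed by $s\in N(u)$. With $[\,\cdot\,]$ denoting an indicator, it is given by

$$\ell^0_{v\to u}(s)=w(uv)\,[s=v],\tag{1}$$

$$\ell^{k+1}_{v\to u}(s)=\max_{\substack{t\in N(v)\\ s=v\,\Leftrightarrow\, t=u}}\Big(w(vt)+\sum_{z\in N(v)\setminus\{u\}}\ell^k_{z\to v}(t)\Big).\tag{2}$$

At iteration $k$, vertex $u$ chooses the neighbour $s$ that maximizes its belief

$$b^k_u(s)=w(us)+\sum_{v\in N(u)}\ell^k_{v\to u}(s).\tag{3}$$

**Theorem.** *For every $k\ge0$, every vertex $u$ and every neighbour $v\ne u'$ of $u$,*

$$b^k_u(u')-b^k_u(v)\ \ge\ 2\Big(\frac{(k+1)\epsilon}{n}-R\Big).$$

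*Hence the algorithm outputs $M$, with no ties, at every iteration $k\ge\lfloor nR/\epsilon\rfloor$. In particular it does so at every iteration $k\ge\lceil 2nw^*/\epsilon\rceil$.*

The last sentence is the main theorem (Theorem 1) of [1].

## 2. Earlier proofs, and what is new

The proof of Bayati, Shah and Sharma [1] has four stages:

1. Unroll the graph into a computation tree.
2. Identify the beliefs with weights of optimal matchings of that tree, using the exactness of max-product on trees.
3. Assuming a wrong choice at the root, construct a long alternating path in the tree and exchange edges along it.
4. Project the path to $K_{n,n}$, decompose it into cycles and a leftover path, and estimate the pieces.

Huang and Jebara [2] extend this argument to $b$-matchings. The textbook treatment of Mézard and Montanari [3, §16.3] also uses the computation tree. Holldack [4] showed that the order $nw^*/\epsilon$ of the bound is optimal.

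The shortest earlier argument I know is that of Sanghavi [5]; see also Sanghavi, Malioutov and Willsky [6]. It is written for matchings that need not be perfect, in general graphs with a tight LP relaxation. It keeps stages 1–3 and replaces stage 4 by a summation of LP dual variables along the path. Its bound is expressed through a dual slack, obtained from LP theory, rather than through $\epsilon$.

Bayati, Borgs, Chayes and Zecchina [7] likewise combine computation trees with dual variables, and cover perfect matchings. Further generalizations use graph covers [8], or computation trees together with polyhedral estimates [9].

**What is new** is the one-step inequality $G_{k+1}\ge G_k+\epsilon/n$ in Step 3 below, which to my knowledge has not appeared before. It replaces stages 1–3 and the estimate along the path. The proof needs no tree, no interpretation of the messages as optimal values, no exchange argument on a tree, and no LP duality theorem. It uses no outside result.

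Steps 1 and 2 are known ingredients, proved here in full. Step 1 is the "simplified min-sum" recursion of [1]. Step 2 is the standard construction of dual prices from shortest paths [10, Chapters 8 and 17], at the scale $\epsilon/n$ familiar from Bertsekas's auction algorithm [11]. The idea of using dual prices to prove convergence of max-product is due to [5, 6, 7].

## 3. The proof

Put $\delta=\epsilon/n$.

### Step 1. Each message is one number

By (1) and (2), $\ell^k_{v\to u}(s)$ depends on $s$ only through whether $s=v$. So we may define a number $m_k(v\to u)$ by

$$\ell^k_{v\to u}(s)=\text{const}+\big(2m_k(v\to u)-w(uv)\big)[s=v],$$

where "const" denotes a term independent of the state. Then (3) becomes

$$b^k_u(s)=\text{const}+2m_k(s\to u).\tag{4}$$

Similarly, up to a common constant, the expression maximized in (2) equals $w(uv)$ for $t=u$ and $2m_k(t\to v)$ for $t\ne u$. Subtracting the case $s\ne v$ from the case $s=v$ in (1) and (2) therefore gives

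$$m_0(v\to u)=w(uv),\qquad m_{k+1}(v\to u)=w(uv)-\max_{z\in N(v)\setminus\{u\}}m_k(z\to v).\tag{5}$$

### Step 2. Prices

*There are numbers $y(u)$, one for each vertex, such that*

$$y(u)+y(v)=w(uv)\ \text{ if } uv\in M,\qquad y(u)+y(v)\ge w(uv)+\delta\ \text{ if } uv\notin M.\tag{6}$$

Let $A$ be one side of the graph. For distinct $i,j\in A$, give the arc $i\to j$ the cost

$$c(i,j)=w(ii')-w(ij')-\delta.$$

Given a simple directed cycle, reassign $i$ to $j'$ for each of its arcs $i\to j$. This produces a perfect matching other than $M$, so the cycle costs at least $\epsilon-n\delta=0$.

Deleting a cycle from a walk thus never raises its cost. So among the walks starting at $i$, the empty one included, there is a cheapest. Call its cost $d(i)$. Then $d(i)\le c(i,j)+d(j)$.

Set $y(i')=d(i)$ and $y(i)=w(ii')-d(i)$ for $i\in A$. The equality in (6) is immediate, and for $i\neq j$,

$$y(i)+y(j')=w(ii')-d(i)+d(j)\ \ge\ w(ii')-c(i,j)=w(ij')+\delta.$$

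This proves (6). Applying (6) to the edges $uv'$ and $vv'$ also gives

$$y(u)-y(v)\ \ge\ w(uv')-w(vv')\ \ge\ -R\qquad\text{for } u,v \text{ on the same side.}\tag{7}$$

### Step 3. The gap grows by $\delta$ in each iteration

Subtract from each message the price of its recipient:

$$r_k(v\to u)=m_k(v\to u)-y(u).$$

The update (5) becomes

$$r_{k+1}(v\to u)=\big(w(uv)-y(u)-y(v)\big)-\max_{z\in N(v)\setminus\{u\}}r_k(z\to v).\tag{8}$$

By (6), the term in parentheses is $0$ on $M$ and at most $-\delta$ off $M$. Define the gap

$$G_k=\min\big\{\,r_k(u'\to u)-r_k(v\to x)\ :\ u,x\text{ on the same side},\ v\in N(x)\setminus\{x'\}\,\big\},$$

where $u=x$ is allowed. We claim that

$$G_0\ge\delta-R,\qquad G_{k+1}\ge G_k+\delta.\tag{9}$$

Fix $u,x,v$ as in the definition. Since $m_0=w$, (6) gives $r_0(u'\to u)=y(u')$ and $r_0(v\to x)\le y(v)-\delta$. The first claim now follows from (7).

For the second claim, apply (8) to both messages:

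$$\begin{aligned}
r_{k+1}(u'\to u)&=-\,r_k(z\to u')&&\text{for some } z\ne u,\\
r_{k+1}(v\to x)&\le-\,\delta-r_k(v'\to v)&&\text{because } v'\ne x.
\end{aligned}$$

Subtracting,

$$r_{k+1}(u'\to u)-r_{k+1}(v\to x)\ \ge\ \delta+r_k(v'\to v)-r_k(z\to u')\ \ge\ \delta+G_k.$$

The last inequality holds because $v$ and $u'$ are on the same side and $z$ is not the partner of $u'$. This proves (9), and so $G_k\ge(k+1)\delta-R$.

Finally, take $x=u$ in the definition of $G_k$. The prices cancel, and (4) gives

$$b^k_u(u')-b^k_u(v)=2\big(r_k(u'\to u)-r_k(v\to u)\big)\ \ge\ 2G_k\ \ge\ 2\big((k+1)\delta-R\big).$$

The right side is positive whenever $k+1>nR/\epsilon$, that is, whenever $k\ge\lfloor nR/\epsilon\rfloor$. $\blacksquare$

## 4. Two remarks

Neither remark is needed for the theorem.

**Arbitrary initial messages and damping.** Write the update (5) as $m_{k+1}=F(m_k)$, and write $G(m)$ for the gap of an arbitrary array $m$ of scalar messages. The second part of (9) did not use the initialization, so $G(F(m))\ge G(m)+\delta$ for every $m$. The function $G$ is a minimum of affine functions and hence concave. For $0<\lambda\le1$ it follows that

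$$G\big((1-\lambda)m+\lambda F(m)\big)\ \ge\ G(m)+\lambda\delta.$$

If the initial messages lie in an interval of length $D$, then $G(m_0)\ge-D-R$ by (7). So under the damped iteration $m_{k+1}=(1-\lambda)m_k+\lambda F(m_k)$, every vertex receives its largest message from its partner once $k>n(D+R)/(\lambda\epsilon)$.

**The constant 2 cannot be lowered in a bound valid for all $n$.** Take $n=2$, $A=\{i,j\}$, $0<\epsilon<1$ and

$$w(ii')=\epsilon-1,\qquad w(ij')=w(jj')=1,\qquad w(ji')=-1.$$

Then $w^*=1$, and $M=\{ii',jj'\}$ leads by $\epsilon$. Let $\Delta_k(i)=m_k(i'\to i)-m_k(j'\to i)$, and define $\Delta_k(j)$ symmetrically. Two applications of (5) give

$$\Delta_{k+2}(i)=\epsilon+\Delta_k(j),\qquad \Delta_{k+2}(j)=\epsilon+\Delta_k(i).$$

Since $\Delta_0(i)=\epsilon-2$, we get $\Delta_k(i)=(k+2)\epsilon/2-2$ whenever $4\mid k$. So $i$ chooses the wrong neighbour at every such $k$ below $4/\epsilon-2=2nw^*/\epsilon-2$.

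## References

1. M. Bayati, D. Shah, M. Sharma. Maximum weight matching via max-product belief propagation. arXiv:cs/0508101 (2005). Journal version: Max-product for maximum weight matching: convergence, correctness, and LP duality. *IEEE Trans. Inform. Theory* 54 (2008), 1241–1251.
2. B. Huang, T. Jebara. Loopy belief propagation for bipartite maximum weight b-matching. *AISTATS*, 2007.
3. M. Mézard, A. Montanari. *Information, Physics, and Computation.* Oxford University Press, 2009.
4. M. Holldack. Max-product for maximum weight matching – revisited. arXiv:1805.06282 (2018).
5. S. Sanghavi. Equivalence of LP relaxation and max-product for weighted matching in general graphs. *IEEE Information Theory Workshop*, 2007. arXiv:0705.0760.
6. S. Sanghavi, D. Malioutov, A. Willsky. Linear programming analysis of loopy belief propagation for weighted matching. *NIPS*, 2007.
7. M. Bayati, C. Borgs, J. Chayes, R. Zecchina. Belief propagation for weighted b-matchings on arbitrary graphs and its relation to linear programs with integer solutions. *SIAM J. Discrete Math.* 25 (2011), 989–1011. arXiv:0709.1190.
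8. G. Even, N. Halabi. Analysis of the min-sum algorithm for packing and covering problems via linear programming. arXiv:1302.3518 (2013).
9. S. Park, J. Shin. Convergence and correctness of max-product belief propagation for linear programming. arXiv:1412.4972.
10. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
11. D. P. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Ann. Oper. Res.* 14 (1988), 105–123.
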